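\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Hyperbolic orbits in knotted vortex tubes]{Hyperbolic orbits in knotted vortex tubes\\ via twisted harmonic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

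\begin{abstract}
We give a short proof of a theorem of Enciso, Luque and Peralta-Salas: there are Beltrami fields in $\RR^3$, with sharp decay, having invariant solid tori of any prescribed knot and link type that contain arbitrarily many hyperbolic periodic orbits and are almost filled by invariant tori. The proof rests on the fact that a harmonic field in a thin, rapidly twisting tube around any knot can approximate Newton's equation $\ddot x=-V'(x)$, for any even polynomial~$V$.
\end{abstract}

\maketitle

\section{Introduction}

A vector field $u$ on $\RR^3$ is a Beltrami field if
\[
\curl u=\lambda u
\]
for a nonzero constant $\lambda$. Such a field is a steady solution of the incompressible Euler equations, with pressure $-\frac12|u|^2$. Arnold \cite{Ar65,Ar66} showed that analytic steady flows whose velocity and vorticity are not everywhere collinear are essentially integrable, and suggested that Beltrami fields should instead have trajectories as intricate as those of celestial mechanics.

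Enciso and Peralta-Salas confirmed the topological side of this prediction by realizing arbitrary links as periodic orbits \cite{EP12} and arbitrary finite collections of tubes as invariant solid tori \cite{EP15}. Later, Enciso, Luque and Peralta-Salas \cite{ELP} proved that these solid tori can contain any number of hyperbolic periodic orbits. Our aim is to give a short proof of the latter result, which includes the existence of the solid tori.

We first fix the terminology. A \emph{toroidal domain} is the interior of a smoothly embedded solid torus. A \emph{$2$-cable} of its core knot is a knot isotopic, within the domain, to one that lies on the boundary of a tubular neighborhood of the core and runs twice along it. An invariant torus of $u$ is \emph{structurally stable} if every divergence-free field that is close enough to $u$ in $C^3$, on a fixed compact set, leaves invariant the image of this torus under some $C^1$ diffeomorphism of $\RR^3$. This covers the $C^{3,\beta}$ perturbations allowed in \cite{ELP}.

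\begin{theorem}[{\cite[Theorem 1.3]{ELP}}]\label{T.main}
Let $\cT_1,\dots,\cT_N\subset\RR^3$ be toroidal domains with pairwise disjoint closures, and fix $\lambda\neq0$, a positive integer $M$ and $\delta>0$. There exist a smooth diffeomorphism $\Phi$ of $\RR^3$ and a solution of $\curl u=\lambda u$ in $\RR^3$, with $|u(p)|<C/(1+|p|)$, such that for each $n$:
\begin{enumerate}
\item[(i)] $\pd\Phi(\cT_n)$ is a structurally stable invariant torus of $u$, on which the flow is quasiperiodic.
\item[(ii)] $\Phi(\cT_n)$ contains $M$ hyperbolic periodic orbits that are isotopic to each other and are $2$-cables of its core knot.
\item[(iii)] The invariant tori contained in $\Phi(\cT_n)$ cover a set of measure greater than $(1-\delta)|\Phi(\cT_n)|$.
\end{enumerate}
\end{theorem}

In \cite{EP15,ELP}, the field on a tube of thickness $\ep$ is a small perturbation of a rigid rotation of the cross sections, and the twist only appears at order $\ep^2$. This is what makes the original proof long. One has to expand the field and its Poincar\'e map to that order, create resonant tori using boundary data subject to a family of integral identities, and break these tori by a subharmonic Melnikov argument at order~$\ep^{5/2}$.

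Our strategy is to have both the twist and the hyperbolic orbits at order zero. In a thin tube, the transverse part of a harmonic field is, to leading order, the gradient of a harmonic function on the cross section, and this function is at our disposal. We work in a normal frame that turns rapidly around the knot. A quadrupole that turns with the frame converts the apparent rotation into a shear $\dot x=y$, and a small additional term produces any polynomial force $\dot y=-V'(x)$. We take $V$ close to $x^{d}/d$. The twist then follows from homogeneity, and the hyperbolic orbits correspond to the local maxima of $V$. Since this model is fixed before the thickness is chosen, there are no competing small scales.

Several ingredients come from earlier work. The scheme of building a robust local solution and then approximating it globally is that of \cite{EP12,EP15}, and the use of harmonic fields on thin tubes with a small eigenvalue is taken from \cite{EP15}. Rotating multipoles are the classical way of winding magnetic lines around the axis of a stellarator \cite{Sp,Me,SS}. Apart from textbook facts, the proof quotes only the invariant curve theorem for twist maps (Theorem~\ref{T.KAM}) and the Runge theorem for Beltrami fields (Theorem~\ref{T.Runge}). It uses no result of \cite{ELP}, and neither the realization theorem nor the thin tube estimates of \cite{EP15}.

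Let us also mention two later results. Beltrami fields with horseshoes were constructed in \cite{EPR}. Berger, Florio and Peralta-Salas \cite{BFP} used homoclinic tangencies to obtain Beltrami fields whose renormalized return maps are dense among the area-preserving maps of the disk. This yields invariant tori enclosing saddles, but does not prescribe their knot type.

Section~\ref{S.harm} contains the construction of the harmonic fields, and Section~\ref{S.dyn} the study of fields close to the model. The two are combined in Section~\ref{S.proof} to prove Theorem~\ref{T.main}. Two by-products are recorded in Section~\ref{S.extra}.

\section{Harmonic fields on thin twisted tubes}\label{S.harm}

In this section we introduce the model field and show that it can be approximated, around any knot, by \emph{harmonic fields}, that is, by solutions of $\curl h=0$, $\Div h=0$. No boundary condition is imposed on~$h$.

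\subsection{The model field}

Fix $\ell>0$ and write $z=(x,y)$. Let $\cM_R$ be the solid torus obtained from $\RR\times\{|z|\leq R\}$ through the identification
\[
(s+\ell,z)\sim(s,-z)\,.
\]
We identify functions and vector fields on $\cM_R$ with their lifts. For any even real polynomial $V$, the field
\[
Z_V:=\pd_s+y\,\pd_x-V'(x)\,\pd_y
\]
is well defined on $\cM_R$. We measure functions, and vector fields componentwise, with the norms
\[
\|f\|_k:=\max_{i+j\leq k}\,\sup_{\cM_R}|\pd_x^i\pd_y^jf|\,.
\]
Notice that they involve no derivatives with respect to $s$.

\begin{proposition}\label{P.harm}
Let $\gamma$ be a smooth knot of length $\ell$, parametrized by arc length. Take an even real polynomial $V$, an integer $k\geq0$ and $R,\sigma>0$. Then any neighborhood of $\gamma$ contains an open solid torus $U$ with a harmonic field $h$ and an embedding $\Psi:\cM_R\to U$ such that
\begin{equation}\label{close}
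\|\Psi^*h-Z_V\|_k+\|B-1\|_k<\sigma\,.
\end{equation}
The embedding has the form
\[
\Psi(s,x,y)=\gamma(s)+\ep x\,e_1(s)+\ep\eta y\,e_2(s)\,,
\]
with $\ep,\eta>0$ and $e_1,e_2$ an orthonormal frame normal to $\gamma$, and $B$ is defined by writing the Euclidean volume as $\ep^2\eta B\,ds\,dx\,dy$.
\end{proposition}

\subsection{Coordinates on twisted tubes}

Regard $\gamma$ as an $\ell$-periodic map on $\RR$. Let $n_1,n_2$ be a parallel orthonormal normal frame, which means that $n_1'$ and $n_2'$ are tangent to $\gamma$. After one period this frame returns rotated by some angle. Hence, for all $\omega$ in a certain coset of $\frac{2\pi}\ell\ZZ$, the frame defined by $e_1+ie_2:=e^{-i\omega s}(n_1+in_2)$ satisfies
\[
e_j(s+\ell)=-e_j(s)\,.
\]
We call these values of $\omega$ admissible. With $\kappa_j:=\gamma''\cdot e_j$, one has
\[
e_1'=\omega e_2-\kappa_1\gamma'\,,\qquad e_2'=-\omega e_1-\kappa_2\gamma'\,.
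\]

For small $\ep$, let $U$ be the set of points at distance less than $(R+2)\ep$ from $\gamma$. We parametrize it by
\[
(s,\xi)\mapsto\gamma(s)+\ep\xi_1e_1(s)+\ep\xi_2e_2(s)\,,\qquad |\xi|<R+2\,,
\]
where $(s+\ell,\xi)\sim(s,-\xi)$. Set
\[
B:=1-\ep(\kappa_1\xi_1+\kappa_2\xi_2)\,,\qquad D:=\pd_s+\omega(\xi_2\,\pd_{\xi_1}-\xi_1\,\pd_{\xi_2})\,.
\]
The fields $D,\pd_{\xi_1},\pd_{\xi_2}$ correspond to the orthogonal vectors $B\gamma',\ep e_1,\ep e_2$, so the Euclidean volume is $\ep^2B\,ds\,d\xi$. As $D$ preserves $ds\,d\xi$, the Euclidean gradient and Laplacian are
\begin{align}
\nabla f&=B^{-2}(Df)\,D+\ep^{-2}\nabla_\xi f\,,\label{grad}\\
\Delta f&=B^{-1}D(B^{-1}Df)+\ep^{-2}B^{-1}\Div_\xi(B\nabla_\xi f)\,.\label{lap}
\end{align}

\subsection{Proof of Proposition~\ref{P.harm}}

We choose first $\omega$ and then $\ep$.

\subsubsection*{Step 1: The limit field}
Take an admissible $\omega\geq1$, put $\eta:=1/(2\omega)$ and define
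\[
\psi(\xi):=\omega\,\xi_1\xi_2-\eta\Imag V(\xi_1+i\xi_2)\,.
\]
This function is even, hence well defined on $U$, and $\Delta_\xi\psi=0$. The field $D+\nabla_\xi\psi$ corresponds to the equations $\dot s=1$ and
\[
\dot\xi_1=2\omega\xi_2-\eta\Imag V'(\xi_1+i\xi_2)\,,\qquad
\dot\xi_2=-\eta\Real V'(\xi_1+i\xi_2)\,.
\]
In the variables given by $\xi=(x,\eta y)$, which are those of the embedding $\Psi$, they become
\[
\dot x=y-\eta\Imag V'(x+i\eta y)\,,\qquad \dot y=-\Real V'(x+i\eta y)\,.
\]
For $\eta=0$ these are the equations of $Z_V$. We can therefore fix $\omega$ so large that
\begin{equation}\label{limit}
\|\Psi^*(D+\nabla_\xi\psi)-Z_V\|_k<\sigma/2\,.
\end{equation}
The left hand side does not depend on $\ep$. From now on, constants may depend on $\omega$ but not on $\ep$.

\subsubsection*{Step 2: Correction to a harmonic field}
The function $s+\ep^2\psi$ is multivalued on $U$, but its gradient and Laplacian are not. Since $\Delta_\xi\psi=0$ and the derivatives of $B$ carry a factor $\ep$, Equation~\eqref{lap} gives
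\[
\Delta(s+\ep^2\psi)=B^{-1}D\big(B^{-1}(1+\ep^2D\psi)\big)+B^{-1}\nabla_\xi B\cdot\nabla_\xi\psi=\ep E\,,
\]
where $E$ is a smooth function of $(\ep,s,\xi)$, including at $\ep=0$. Let $g$ solve
\[
\Delta g=-\ep E\ \text{ in }U\,,\qquad g=0\ \text{ on }\pd U\,.
\]
Then $h:=\nabla(s+\ep^2\psi+g)$ is a harmonic field on $U$.

To estimate $g$, consider the barrier $b:=\ep^2((R+2)^2-|\xi|^2)$. It vanishes on $\pd U$ and, by \eqref{lap}, $\Delta b\leq-4+C\ep\leq-1$ for small $\ep$. The maximum principle yields
\[
|g|\leq C\ep\, b\leq C\ep^3\,.
\]

Now let $p\in U$ be a point with $|\xi|\leq R$. The function $G(q):=g(p+\ep q)$ is defined on the unit ball of $\RR^3$, where it satisfies $\Delta G=-\ep^3E(p+\ep q)$. Each derivative of $E(p+\ep q)$ with respect to $q$ is bounded uniformly in $\ep$ and $p$, because $\pd_{q_j}$ is a combination of $\ep D,\pd_{\xi_1},\pd_{\xi_2}$ with coefficients smooth in $(\ep,s,\xi)$. Interior estimates for Poisson's equation on the unit ball then show that the Euclidean derivatives of $g$ satisfy
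\[
|\nabla^jg(p)|\leq C_j\,\ep^{3-j}\qquad\text{for all }j\geq0\,.
\]

Let $\cO(\ep^j)$ denote a quantity that is bounded by a multiple of $\ep^j$ on $\{|\xi|\leq R\}$, together with each of its $\xi$-derivatives. We have $\pd_{\xi_j}=\ep\,e_j(s)\cdot\nabla$ and $D=B\,\gamma'(s)\cdot\nabla$, and the vectors $e_j,\gamma'$ do not depend on $\xi$. Thus $g=\cO(\ep^3)$ and $Dg=\cO(\ep^2)$. By \eqref{grad},
\[
h=B^{-2}(1+\ep^2D\psi+Dg)\,D+\nabla_\xi\psi+\ep^{-2}\nabla_\xi g=D+\nabla_\xi\psi+\cO(\ep)\,.
\]
Moreover $B=1+\cO(\ep)$, and $|\xi|\leq R$ on $\Psi(\cM_R)$. Since $\eta$ is already fixed, \eqref{close} follows from \eqref{limit} once $\ep$ is small enough. \qed

\section{The Poincar\'e map: KAM and saddles}\label{S.dyn}

We now choose $V$ so that every volume-preserving field close to $Z_V$ has the desired dynamics. After stating the result and the version of the KAM theorem that we need, we treat the invariant tori first and the hyperbolic orbits afterwards.

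\subsection{Statement of the result}

For $r>0$, let $L_r$ be the closed curve $\{(s,r,0):s\in\RR\}$. It runs twice along the solid torus, and is the boundary of the M\"obius band $\{|x|\leq r,\ y=0\}$.

\begin{proposition}\label{P.dyn}
Given $\ell$, $M$ and $\delta\in(0,1)$, there exist an even real polynomial $V$, an integer $k$ and $R,\sigma>0$ with the following property. Let $X$ be a smooth field on $\cM_R$ that is divergence-free for a smooth volume form $B\,ds\,dx\,dy$, and assume that
\begin{equation}\label{hyp}
\|X-Z_V\|_k+\|B-1\|_k<\sigma\,.
\end{equation}
Then there is a domain $\Omega$, bounded by a smooth radial graph $|z|=\rho(s,z/|z|)$ with $0<\rho<R$, such that:
\begin{enumerate}
\item[(i)] $\pd\Omega$ is an invariant torus on which the flow is quasiperiodic. It is structurally stable, with diffeomorphisms supported in the interior of $\cM_R$.
\item[(ii)] $\Omega$ contains $M$ hyperbolic periodic orbits, each isotopic in $\Omega$ to $L_r$ for small $r$.
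\item[(iii)] Invariant tori cover a fraction greater than $1-\delta$ of the volume of $\Omega$.
\end{enumerate}
\end{proposition}

Let $\TT:=\RR/\ZZ$. By an invariant circle of a map of the annulus we mean an invariant graph over $\TT$. Recall that the numbers of constant type, that is, the irrationals with bounded partial quotients, are Diophantine and dense in $\RR$.

\begin{theorem}\label{T.KAM}
Let $F_0(\theta,I):=(\theta+\alpha(I),I)$, where $\alpha$ is analytic and $\alpha'>0$ near a compact interval $\cJ$. Let $I_0$ be an interior point of $\cJ$ such that $\alpha(I_0)$ is of constant type, and fix $\ep'>0$. There is an integer $k\geq3$ such that the following holds for exact area-preserving embeddings $F:\TT\times\cJ\to\TT\times\RR$.
\begin{enumerate}
\item[(a)] If $F$ is close enough to $F_0$ in $C^3$, it has a $C^1$ invariant circle with rotation number $\alpha(I_0)$ that is $\ep'$-close to $\{I=I_0\}$ in $C^1$.
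\item[(b)] If $F$ is smooth and close enough to $F_0$ in $C^k$, this circle can be taken smooth, with $F$ smoothly conjugate on it to a rotation. Furthermore, outside a set of area less than $\ep'$, the annulus $\TT\times\cJ$ is covered by smooth invariant circles on which $F$ is conjugate to an irrational rotation.
\end{enumerate}
\end{theorem}

Part (a) is due to Herman \cite[Chapter V]{He}, and is only needed for the structural stability. Part (b) is Moser's twist theorem \cite{Mo} in the smooth category \cite{Bo}, with the measure estimate of Lazutkin and P\"oschel \cite{La,Po}.

\subsection{Proof of Proposition~\ref{P.dyn}}

We start from a homogeneous potential, and perturb it in the last step.

\subsubsection*{Step 1: The homogeneous oscillator}
Set
\[
d:=4M+2\,,\qquad V_0(x):=x^d/d\,,\qquad H:=y^2/2+V_0(x)\,,
\]
and let $\phi_0^s$ be the planar flow of $\dot x=y$, $\dot y=-V_0'(x)$. Take action-angle variables $(\theta,I)\in\TT\times(0,\infty)$ on the punctured plane, with $I$ the area enclosed by the level curve of $H$. By scaling, $I$ is a constant multiple of $H^{1/2+1/d}$, so
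\[
\dot\theta=dH/dI=c\,I^{(d-2)/(d+2)}\,,\qquad c>0\,.
\]
The involution $z\mapsto-z$ commutes with the flow and acts on each level curve without fixed points, so it is given by $\theta\mapsto\theta+\frac12$. Hence the Poincar\'e map of $Z_{V_0}$ at the section $\{s=0\}$, which is $-\phi_0^\ell$, reads
\[
F_0(\theta,I)=(\theta+\alpha(I),I)\,,\qquad \alpha(I):=\tfrac12+c\,\ell\,I^{(d-2)/(d+2)}\,.
\]
Clearly $\alpha'>0$. Fix $I_0>0$ with $\alpha(I_0)$ of constant type, and let $\cJ:=[\delta I_0/4,2I_0]$. Choose $r_0,R>0$ so that
\[
\{|z|\leq r_0\}\subset\{I<I_0/2\}\,,\qquad \{I\leq3I_0\}\subset\{|z|<R\}\,.
\]

\subsubsection*{Step 2: Invariant tori}
We claim that there are $k\geq3$ and $\sigma_0>0$ such that, whenever
\begin{equation}\label{hyp0}
\|X-Z_{V_0}\|_k+\|B-1\|_k<\sigma_0\,,
\end{equation}
there is a domain $\Omega\supset\cM_{r_0}$ of the stated form that satisfies (i) and (iii). In this step, ``close'' means as close as we need, which is achieved by taking $\ep'$ small in Theorem~\ref{T.KAM} and then $\sigma_0$ small.

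The component $X_s$ is close to $1$, so the trajectories of $X$ can be parametrized by $s$. Write the one through $(0,z)$ as $(s,\phi^s(z))$. By the smooth dependence of solutions of ODEs, on $\{I\leq3I_0\}$ and uniformly for $s\in[0,2\ell]$, the map $\phi^s$ is $C^k$-close to $\phi^s_0$ and $\pd_s\phi^s$ is $C^0$-close to $\pd_s\phi_0^s$. This uses no $s$-derivatives of $X$.

The Poincar\'e map $\Pi:=-\phi^\ell$ preserves the flux form $m\,dx\,dy$, where the density $m:=BX_s|_{s=0}$ is $C^k$-close to $1$. The map
\[
\Lambda(x,y):=\Big(x,\int_0^ym(x,t)\,dt\Big)
\]
has Jacobian $m$ and is $C^k$-close to the identity. Thus $F:=\Lambda\circ\Pi\circ\Lambda^{-1}$ preserves area and is $C^k$-close to $F_0$ on $\TT\times\cJ$. It is exact because it is defined on the whole disk $\{I\leq2I_0\}$. We apply Theorem~\ref{T.KAM}(b) to $F$ and pull the circles back by $\Lambda$.

In particular, $\Pi$ has a smooth invariant circle $\Gamma$ that is $C^1$-close to $\{I=I_0\}$. Since $z\cdot\nabla H=y^2+x^d>0$ for $z\neq0$, the curve $\{I=I_0\}$ is transverse to the rays through the origin. Therefore every curve $\phi^s(\Gamma)$, $s\in[0,\ell]$, is a radial graph. These curves form a smooth invariant torus, which bounds a domain $\Omega\supset\cM_{r_0}$ as in the statement.

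On $\Gamma$, the map $\Pi$ is smoothly conjugate to the rotation by $\alpha(I_0)$. As this number is Diophantine, a Fourier expansion shows that the return time has the form $\tau+\chi\circ\Pi-\chi$, with $\tau$ constant and $\chi$ smooth. The flow on $\pd\Omega$ is then smoothly conjugate to a constant-time suspension of the rotation, so it is quasiperiodic.

Next, let $X'$ be a divergence-free $C^3$ field that is sufficiently near $X$ in $C^3$. It satisfies \eqref{hyp0} with $3$ in place of $k$. The above construction, now with Theorem~\ref{T.KAM}(a), gives an invariant torus of $X'$ that is a $C^1$ radial graph. By reparametrizing each ray we obtain a $C^1$ diffeomorphism, supported in the interior of $\cM_R$, that sends $\pd\Omega$ onto this torus. This proves (i).

To prove (iii), let $\cD$ be the open disk bounded by $\Gamma$, whose area is close to $I_0$. Each circle in Theorem~\ref{T.KAM}(b) is a minimal set, so it either equals $\Gamma$ or is disjoint from it. Consequently, those that meet $\cD$ lie in $\cD$. They cover $\cD$ except for a set of area at most $\delta I_0/4$ plus a small error, which is less than $\delta|\cD|/2$. The map $(s,z)\mapsto(s,\phi^s(z))$ is a bijection from $[0,\ell)\times\cD$ onto $\Omega$ and turns these circles into invariant tori. It pulls the volume back to $B\det(d\phi^s)\,ds\,dx\,dy$, and this density is close to $1$ because $\phi_0^s$ preserves area. This yields (iii), and the claim is proved.

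\subsubsection*{Step 3: Hyperbolic orbits}
For $a>0$, define the even polynomial $V$ by
\begin{equation}\label{V}
V(0)=0\,,\qquad V'(x)=x\prod_{j=1}^{2M}(x^2-j^2a^2)\,.
\end{equation}
It tends to $V_0$ as $a\to0$. Fix $a$ so that $\|Z_V-Z_{V_0}\|_k<\sigma_0/2$ and $2Ma<r_0$. If $\sigma<\sigma_0/2$, then \eqref{hyp} implies \eqref{hyp0}, and Step~2 applies.

The critical points of $V$ are nondegenerate and the largest one, $2Ma$, is a minimum. Hence $x_j:=(2j-1)a$ is a nondegenerate local maximum for $1\leq j\leq M$, and $(x_j,0)$ is a saddle of the system $\dot x=y$, $\dot y=-V'(x)$. This means that $L_{x_1},\dots,L_{x_M}$ are distinct hyperbolic periodic orbits of $Z_V$.

For small $\sigma$, the implicit function theorem gives a hyperbolic fixed point of $\Pi^2=\phi^{2\ell}$ near each $(x_j,0)$. The corresponding orbit of $X$ is $C^1$-close to $L_{x_j}$, and thus isotopic to it in $\cM_{r_0}\subset\Omega$. These $M$ orbits are distinct, and the curves $L_r$ with $0<r<r_0$ are all isotopic in $\Omega$. This proves (ii). \qed

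\begin{remark}
The invariant torus of $X'$ converges uniformly to $\pd\Omega$ as $X'\to X$. Indeed, the circles given by Theorem~\ref{T.KAM}(a) have uniformly bounded slopes, and any limit of them is an invariant circle of $F$ with rotation number $\alpha(I_0)$. An area-preserving twist map has at most one invariant circle with a given irrational rotation number \cite[Chapter 13]{KH}.
\end{remark}

\section{Proof of the main theorem}\label{S.proof}

It remains to pass from a local harmonic field to a global Beltrami field. The following lemma takes care of the equation. It combines the Biot--Savart law with the classical factorization $\curl^2-\mu^2=(\curl-\mu)(\curl+\mu)$ used in \cite{CK}.

\begin{lemma}\label{L.mu}
Let $h$ be a harmonic field on a finite union $U$ of disjoint open solid tori, and let $K\subset U$ be compact. There are smooth fields $v_\mu$, $\mu\in\RR$, such that $\curl v_\mu=\mu v_\mu$ near $K$ and $v_\mu\to h$ in $C^k(K)$ as $\mu\to0$, for every $k$.
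\end{lemma}

\begin{proof}
Since $\Div h=0$ and $H^2(U;\RR)=0$, we can write $h=\curl A$ on $U$. Take $\chi\in C_c^\infty(U)$ equal to $1$ near $K$, and set $w:=\curl(\chi A)$ and $W:=\curl w$. Both fields are divergence-free and compactly supported. Near $K$ we have $w=h$ and $W=0$.

Let $G_\mu(p):=\cos(\mu|p|)/(4\pi|p|)$, which is a fundamental solution of $-\Delta-\mu^2$, and define
\[
v_\mu:=(\curl+\mu)(G_\mu*W)\,.
\]
On divergence-free fields $\curl^2=-\Delta$, so
\[
(\curl-\mu)v_\mu=(-\Delta-\mu^2)(G_\mu*W)=W\,,
\]
which vanishes near $K$. Finally, $G_\mu\to G_0$ in $L^1_{\mathrm{loc}}$, so $v_\mu$ converges in $C^k(K)$ to $v_0=\curl^2(G_0*w)=w$.
\end{proof}

The globalization is provided by the following Runge theorem.

\begin{theorem}[{\cite[Theorem 8.3]{EP15}}]\label{T.Runge}
Let $K\subset\RR^3$ be a compact set with connected complement, and suppose that $\curl v=\mu v$ near $K$, with $\mu\neq0$. For any $k$, the field $v$ can be approximated in $C^k(K)$ by solutions of $\curl u=\mu u$ in $\RR^3$ that satisfy $|u(p)|<C/(1+|p|)$, with $C$ depending on $u$.
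\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T.main}]
We may assume that $\delta<1$. Let $\gamma_n$ be a core knot of $\cT_n$. Proposition~\ref{P.dyn}, with $\ell$ the length of $\gamma_n$, provides $V_n,k_n,R_n,\sigma_n$. With these data, Proposition~\ref{P.harm} gives a harmonic field on an open solid torus $U_n\subset\cT_n$ and an embedding $\Psi_n:\cM_{R_n}\to U_n$. Together, these fields define a harmonic field $h$ on $U:=\bigcup_nU_n$. Put
\[
K:=\bigcup_{n=1}^N\Psi_n(\cM_{R_n})\,,\qquad k:=\max_nk_n\,.
\]

The embeddings are now fixed and the inequality \eqref{close} is strict. Therefore $\Psi_n^*u$ satisfies the hypotheses of Proposition~\ref{P.dyn}, for all $n$, whenever $u$ is a smooth divergence-free field close enough to $h$ in $C^k(K)$. The complement of $K$ is connected, as $K$ is a tubular neighborhood of a link. By Lemma~\ref{L.mu} and Theorem~\ref{T.Runge}, we can take such a field $u$ that satisfies $\curl u=\mu u$ in $\RR^3$ and has the required decay, where $\mu\neq0$ is small and has the sign of $\lambda$.

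Let $\Omega_n$ be the domain that Proposition~\ref{P.dyn} associates with $\Psi_n^*u$. Its boundary is a smooth radial graph, so the closure of $\Psi_n(\Omega_n)$ is a closed tubular neighborhood of $\gamma_n$, and so is the closure of $\cT_n$. By the uniqueness of tubular neighborhoods up to ambient isotopy \cite[Chapters 4 and 8]{Hi}, there is a diffeomorphism $\Phi$ of $\RR^3$ with $\Phi(\cT_n)=\Psi_n(\Omega_n)$ for all $n$.

Properties (i) and (iii) of the theorem are now those of Proposition~\ref{P.dyn}. The $M$ hyperbolic orbits in $\Phi(\cT_n)$ are all isotopic to
\[
\Psi_n(L_r)=\{\gamma_n(s)+\ep r\,e_1(s):s\in\RR\}\,.
\]
This knot lies on the boundary of the tube of radius $\ep r$ around $\gamma_n$ and runs twice along it, which proves (ii).

To finish, replace $u(p)$ by $u(\lambda p/\mu)$ and $\Phi$ by $(\mu/\lambda)\Phi$. This changes the eigenvalue to $\lambda$ and preserves all the other properties.
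\end{proof}

\begin{remark}
Any large admissible $\omega$ can be used in Proposition~\ref{P.harm}, and increasing $\omega$ by $2\pi/\ell$ adds a full twist to the M\"obius band. The orbits can thus be made $(2,q)$-cables with $q$ odd and $|q|$ arbitrarily large. In particular, they can be taken to be nontrivial cables even if the core is unknotted.
\end{remark}

\section{Homoclinic orbits and Beltrami fields on the torus}\label{S.extra}

We close with two consequences of the construction. The first one provides the transverse homoclinic orbits whose existence was left open in \cite{ELP}.

\begin{corollary}
In Theorem~\ref{T.main} one can require, in addition, that each $\Phi(\cT_n)$ contain a hyperbolic periodic orbit with a transverse homoclinic orbit.
\end{corollary}

\begin{proof}
The proof of Proposition~\ref{P.harm} is unchanged if the coefficients of $V$ are smooth $\ell$-periodic functions of $s$. We may therefore replace the potential \eqref{V} by
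\[
V(x)+\nu x^2\cos(2\pi s/\ell)\,.
\]
For $\nu=0$, the saddle $(x_M,0)$ has a homoclinic loop around the outermost well. By scaling, it is given by $x(s)=a\,f(a^{2M}s)$, with $f$ even and independent of $a$.

The function $Q:=f^2-(2M-1)^2$ is even, positive and exponentially decaying. Integrating by parts, the Melnikov function $\int_\RR 2x\dot x\cos(2\pi(s+s_0)/\ell)\,ds$ is a nonzero multiple of
\[
\widehat Q\big(2\pi/(\ell a^{2M})\big)\,\sin(2\pi s_0/\ell)\,.
\]
The Fourier transform $\widehat Q$ is analytic and positive at the origin, so the first factor is nonzero for arbitrarily small values of $a$. For such an $a$ and small $\nu\neq0$, the simple zeros in $s_0$ produce a transverse homoclinic point \cite[Theorem 4.5.3]{GH}, while the conditions in Step~3 of Proposition~\ref{P.dyn} persist. This homoclinic point survives $C^1$-small perturbations of $\Pi^2$, and its orbit lies in $\Omega$ because $\pd\Omega$ is invariant.
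\end{proof}

The second consequence is obtained as in \cite[Section 5]{ELP}. Let $\TT^3$ denote the flat torus $(\RR/2\pi\ZZ)^3$.

\begin{corollary}
Suppose that $\cT_1,\dots,\cT_N$ lie in a Euclidean ball of $\TT^3$, and fix $M$ and $\delta$. For every large enough odd integer $J$, there are a diffeomorphism $\Phi$ of $\TT^3$ and a solution of $\curl v=Jv$ on $\TT^3$ with properties (i)--(iii) of Theorem~\ref{T.main}.
\end{corollary}

\begin{proof}
Take $u$ as in the proof of Theorem~\ref{T.main}, with $\lambda=1$. By \cite[Theorem 2.1]{EPT}, given a ball, an integer $k$ and a tolerance, for all large odd $J$ there is a solution of $\curl v=Jv$ on $\TT^3$ such that $v(\cdot/J)$ approximates $u$ in $C^k$ on that ball within that tolerance. Since \eqref{hyp} is an open condition, Proposition~\ref{P.dyn} applies to $v(\cdot/J)$. The diffeomorphism is obtained as before, after shrinking the ball that contains the domains.
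\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar65} V.I. Arnold, Sur la topologie des \'ecoulements stationnaires des fluides parfaits, C. R. Acad. Sci. Paris 261 (1965), 17--20.

\bibitem{Ar66} V.I. Arnold, Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits, Ann. Inst. Fourier 16 (1966), 319--361.

\bibitem{BFP} P. Berger, A. Florio, D. Peralta-Salas, Steady Euler flows on $\RR^3$ with wild and universal dynamics, Comm. Math. Phys. 401 (2023), 937--983.

\bibitem{Bo} J.-B. Bost, Tores invariants des syst\`emes dynamiques hamiltoniens, Ast\'erisque 133--134 (1986), 113--157.

\bibitem{CK} S. Chandrasekhar, P.C. Kendall, On force-free magnetic fields, Astrophys. J. 126 (1957), 457--460.

\bibitem{ELP} A. Enciso, A. Luque, D. Peralta-Salas, Beltrami fields with hyperbolic periodic orbits enclosed by knotted invariant tori, Adv. Math. 373 (2020), 107328; arXiv:1909.07448.

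\bibitem{EP12} A. Enciso, D. Peralta-Salas, Knots and links in steady solutions of the Euler equation, Ann. of Math. 175 (2012), 345--367.

\bibitem{EP15} A. Enciso, D. Peralta-Salas, Existence of knotted vortex tubes in steady Euler flows, Acta Math. 214 (2015), 61--134.

\bibitem{EPR} A. Enciso, D. Peralta-Salas, \'A. Romaniega, Beltrami fields exhibit knots and chaos almost surely, Forum Math. Sigma 11 (2023), e56.

\bibitem{EPT} A. Enciso, D. Peralta-Salas, F. Torres de Lizaur, Knotted structures in high-energy Beltrami fields on the torus and the sphere, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017), 995--1016.

\bibitem{GH} J. Guckenheimer, P. Holmes, \emph{Nonlinear oscillations, dynamical systems, and bifurcations of vector fields}, Springer, 1983.

\bibitem{He} M.R. Herman, \emph{Sur les courbes invariantes par les diff\'eomorphismes de l'anneau, Vol.~2}, Ast\'erisque 144 (1986).

\bibitem{Hi} M.W. Hirsch, \emph{Differential topology}, Springer, 1976.

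\bibitem{KH} A. Katok, B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem{La} V.F. Lazutkin, The existence of caustics for a billiard problem in a convex domain, Math. USSR Izv. 7 (1973), 185--214.

\bibitem{Me} C. Mercier, Equilibrium and stability of a toroidal magnetohydrodynamic system in the neighbourhood of a magnetic axis, Nucl. Fusion 4 (1964), 213--226.

\bibitem{Mo} J. Moser, On invariant curves of area-preserving mappings of an annulus, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962), 1--20.

\bibitem{Po} J. P\"oschel, Integrability of Hamiltonian systems on Cantor sets, Comm. Pure Appl. Math. 35 (1982), 653--696.

\bibitem{SS} L.S. Solov'ev, V.D. Shafranov, Plasma confinement in closed magnetic systems, in \emph{Reviews of Plasma Physics} 5, Consultants Bureau, 1970.

\bibitem{Sp} L. Spitzer, The stellarator concept, Phys. Fluids 1 (1958), 253--264.

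\end{thebibliography}

\end{document}
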